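\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{exmp}[dfn]{Example}
\theoremstyle{plain}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem*{intthm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[Nonlinear differential polynomials]{On the second main theorem for nonlinear differential polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a second main theorem, with the optimal constant $2$, in which the targets are nonlinear algebraic differential equations. It holds for all transcendental meromorphic functions except the solutions of one further differential equation, and such an exception is necessary. As an application, we show that Hayman's theorem on the values of $f'+f^n$, $n\geq 5$, extends to $f^{(k)}+f^n$ whenever $n\geq 3$ and $n-1$ does not divide $k$, again outside the solutions of a single equation.
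\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a transcendental meromorphic function on $\bC$. In the usual notation of Nevanlinna theory, the second main theorem implies that
\begin{equation} \label{eqn:smt}
m(r,f)+\sum_{i=1}^s m\Big(r,\frac{1}{f-a_i}\Big)\leq (2+\varepsilon)T(r,f)+S(r,f)
\end{equation}
for distinct constants $a_1,\ldots,a_s$. Nevanlinna asked whether the $a_i$ may be replaced by small functions. This was proved for rational $a_i$ by Frank and Weissenborn \cite{FW} and in general by Osgood \cite{Osgood} and Steinmetz \cite{Steinmetz:SMT}, and it was later refined by Yamanoi \cite{Yamanoi}. The Wronskians used by Steinmetz are available because the targets span a finite-dimensional vector space, that is, because they solve a \textit{linear} differential equation.

Much less is known about $m(r,1/Q(f))$ for a \textit{nonlinear} differential polynomial $Q$. The model problem goes back to Hayman \cite{Hayman:Picard}, who showed that $f'+af^n$, $a\neq 0$, takes every finite value infinitely often if $n\geq 5$. He asked about $n=3,4$ \cite{Hayman:Problems}, and Mues \cite{Mues} found counterexamples in both cases. For $f^{(k)}+af^n$, Doeringer \cite{Doeringer} obtained Hayman's conclusion when $n\geq k+4$ (see also \cite{Steinmetz:Null}). These arguments, like the Tumura--Clunie theorem \cite{Clunie}, have to pay for the poles of $f$ at each differentiation. To our knowledge, the existing results therefore require either that $n$ be large compared with $k$, or that the poles or the multiplicities of $f$ be restricted. This leaves open whether the threshold for $n$ really has to grow with $k$, and how large the set of counterexamples below it can be.

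We approach these questions by extending \eqref{eqn:smt} to nonlinear equations. Let $\cK$ be a differential field of meromorphic functions containing $\bC$, for instance $\bC$ or $\bC(z)$. We call a differential polynomial $Q$ over $\cK$ \textit{admissible} if its part of highest degree is $ay^n$, and if $Q$ has no zero in common with its separant (cf.\ Definition \ref{dfn:adm}). A typical example is
\[
Q=y^{(k)}+ay^n+A(y,y',\ldots,y^{(k-1)}),\qquad k\geq 1,\quad n\geq 2,\quad \deg A<n.
\]

\begin{intthm}[Theorem \ref{thm:main} below]
Let $Q_1,\ldots,Q_s$ be admissible and pairwise coprime, and let $\varepsilon>0$. There is a non-zero differential polynomial $P$ over $\cK$ such that
\[
m(r,f)+\sum_{i=1}^s m\Big(r,\frac{1}{Q_i(f)}\Big)\leq (2+\varepsilon)T(r,f)+S(r,f)
\]
for every transcendental meromorphic function $f$ for which $\cK$ is small and $P(f)\not\equiv 0$.
\end{intthm}

The constant does not depend on the orders or the degrees of the $Q_i$, and $P$ does not depend on $f$. For Hayman's problem, this has the following consequence.

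\begin{intthm}[Special case of Theorem \ref{thm:hayman} below]
Let $k\geq 1$ and $n\geq 3$, with $n-1$ not dividing $k$, and let $\varepsilon>0$. There is a non-zero differential polynomial $P$ with constant coefficients such that
\[
N\Big(r,\frac{1}{f^{(k)}+f^n-c}\Big)\geq (n-2-\varepsilon)T(r,f)-S(r,f)
\]
for every $c\in\bC$ and every transcendental meromorphic function $f$ with $P(f)\not\equiv 0$.
\end{intthm}

Thus, for each such pair $(k,n)$, all counterexamples to Hayman's conclusion solve one and the same autonomous differential equation. For differentially transcendental $f$ and odd $k$, the conclusion holds already for $n=3$, however large $k$ is. The functions of Mues show that the exceptional equation cannot be omitted from either theorem. Two points are not settled here. We do not determine which solutions of $P=0$ actually violate the inequalities. Also, if $n-1$ divides $k$, we obtain the second theorem only for functions without poles of order exactly $k/(n-1)$.

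In the proof, the Wronskian is replaced by a linear combination of minors of the $d\times d$ Toeplitz matrix formed from the Taylor coefficients of $f$. These minors span a space of dimension $2^d$, and their poles are at most $d$ times those of $f$. After homogenization, this is the space of differentially homogeneous polynomials in two variables. It was studied by Schmidt \cite{Schmidt} in connection with Diophantine approximation, and its dimension was found by Reinhart \cite{Reinhart} (see Etesse \cite{Etesse} for any number of variables). We impose vanishing to order nearly $d/2$ along all solutions of $Q=0$ at once. As in Roth's theorem \cite{Roth}, the number of conditions at one solution is an exponentially small fraction of $2^d$. Our main observation is that passing to all solutions costs only a factor polynomial in $d$. The idea of producing differential equations for entire curves by a dimension count goes back to Green and Griffiths \cite{GG}.

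Section \ref{sec:2} fixes notation and describes the Toeplitz minors. The auxiliary polynomial is constructed in Section \ref{sec:3}, and the two theorems are deduced in Section \ref{sec:4}. The appendix contains examples concerning their sharpness.

\section{Preliminaries} \label{sec:2}

Throughout, $\cK$ is a field of meromorphic functions on $\bC$ which contains $\bC$ and is closed under $d/dz$.

\subsection{Recap of Nevanlinna theory}

We use the functions $m(r,f)$, $N(r,f)$ and $T(r,f)=m(r,f)+N(r,f)$ of \cite{Hayman:Book}. We write $N_\ell$ for the counting function in which multiplicities are truncated at $\ell$. For transcendental $f$, the symbol $S(r,f)$ denotes any quantity which is $o(T(r,f))$ as $r\to\infty$ outside a set of finite measure. We say that \textit{$\cK$ is small for $f$} if $T(r,a)=S(r,f)$ for all $a\in\cK$. This is automatic if $\cK\subset\bC(z)$.

Only two results from \cite{Hayman:Book} are needed. Let $g\not\equiv 0$ be meromorphic. The first main theorem states that $T(r,1/g)=T(r,g)+O(1)$. The lemma on the logarithmic derivative implies that
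\begin{equation} \label{eqn:lld}
m(r,g^{(j)}/g)=S(r,f),\qquad j\geq 1,
\end{equation}
provided that $T(r,g)=O(T(r,f))$ outside a set of finite measure. If $\cK$ is small for $f$, this applies to every $g\not\equiv 0$ which is a polynomial over $\cK$ in $f$ and its derivatives.

\subsection{Differential polynomials}

Let $\cK\{y\}=\cK[y_0,y_1,\ldots]$, with the derivation which extends $d/dz$ and sends $y_j$ to $y_{j+1}$. We also write $y=y_0$ and $y^{(j)}=y_j$. Degree always means total degree in the $y_j$. For $Q\in\cK\{y\}$, let $[Q]$ be the ideal generated by $Q,Q',Q'',\ldots$. If $Q\notin\cK$, its \textit{order} is the largest $k$ such that $y_k$ occurs in $Q$, and its \textit{separant} is $\partial Q/\partial y_k$.

\begin{dfn} \label{dfn:adm}
Let $Q\in\cK\{y\}\setminus\cK$ have order $k$.
\begin{enumerate}
\item[(i)] $Q$ is \textit{nonsingular} if $Q$ and its separant generate the unit ideal of $\cK[y_0,\ldots,y_k]$.
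\item[(ii)] $Q$ has a \textit{dominant term of degree $n$} if $Q-ay_0^n$ has degree less than $n$ for some $a\in\cK\setminus\{0\}$.
\item[(iii)] $Q$ is \textit{admissible} if it is nonsingular and has a dominant term.
\end{enumerate}
Two differential polynomials $Q_1,Q_2$ are \textit{coprime} if $1\in[Q_1]+[Q_2]$.
\end{dfn}

\begin{exmp}
The admissible polynomials of order zero are the non-constant squarefree elements of $\cK[y]$. Every differential polynomial with separant $1$ is nonsingular. The polynomial $y^3+yy''-1$ is admissible as well. If $c_1\neq c_2$ are constants, then $Q-c_1$ and $Q-c_2$ are coprime.
\end{exmp}

\subsection{Minors of Toeplitz matrices}

For $d\geq 1$, let $\cT(y)$ be the lower triangular $d\times d$ matrix with entries
\[
\cT(y)_{ij}=\frac{y_{i-j}}{(i-j)!},\qquad 0\leq j\leq i\leq d-1.
\]
It is additive in $y$. By the Leibniz rule, $\cT(gh)=\cT(g)\cT(h)$ for meromorphic functions $g$ and $h$.

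\begin{dfn}
For $0\leq j\leq d$, let $M_j\subset\bQ[y_0,\ldots,y_{d-1}]$ be the $\bQ$-span of the $j\times j$ minors of $\cT(y)$, where $M_0=\bQ$. We set
\[
V_d=\bigoplus_{0\leq j\leq d/2}\cK\otimes_{\bQ}M_j\ \subset\ \cK\{y\}.
\]
\end{dfn}

The sum is direct because the elements of $M_j$ are homogeneous of degree $j$. The next proposition is essentially known (cf.\ \cite{Reinhart,Etesse}), and we include a short proof.

\begin{prop} \label{prop:minors}
\begin{enumerate}
\item[\rm (i)] We have $\dim_{\bQ}M_j=\binom dj$. In particular, $\dim_{\cK}V_d\geq 2^{d-1}$.
\item[\rm (ii)] Let $U\in M_j$. If a meromorphic function $f$ has a pole of order at most $p$ at $z_0$, where $p\geq 0$, then $U(f)$ has a pole of order at most $dp$ at $z_0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The substitution $y_0=1$ is injective on homogeneous polynomials of degree $j$. After making it, we identify $y_i/i!$ with the complete symmetric function $h_i$. This is legitimate because $h_1,h_2,\ldots$ are algebraically independent. As usual, $h_i=0$ for $i<0$.

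A set of $j$ rows can be written as $\{\lambda_a+j-a\}_{1\leq a\leq j}$ and a set of $j$ columns as $\{\nu_b+j-b\}_{1\leq b\leq j}$. Here $\lambda$ and $\nu$ are partitions contained in the rectangle with $j$ rows and $d-j$ columns. The corresponding minor is
\[
\det\big(h_{\lambda_a-\nu_b-a+b}\big)_{1\leq a,b\leq j}.
\]
By the Jacobi--Trudi identity, this is the skew Schur function $s_{\lambda/\nu}$, which is a linear combination of Schur functions $s_\rho$ with $\rho\subset\lambda$ (\cite{Macdonald}, Ch.\ I, \S 5). The choice $\nu=\emptyset$ gives $s_\lambda$ itself. Schur functions are linearly independent, so $M_j$ has a basis indexed by the $\binom dj$ partitions in the rectangle. The bound for $V_d$ follows from $\binom dj=\binom d{d-j}$.

(ii) Put $g=(z-z_0)^p$, so that $gf$ is holomorphic at $z_0$. Up to sign, every minor of $\cT(f)$ is a $d\times d$ minor of the $d\times 2d$ matrix $(\,\mathrm{Id}\mid\cT(f)\,)$. The product
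\[
\cT(g)\cdot(\,\mathrm{Id}\mid\cT(f)\,)=(\,\cT(g)\mid\cT(gf)\,)
\]
has holomorphic entries at $z_0$, and $\det\cT(g)=g^d$. Hence $g^dU(f)$ is holomorphic at $z_0$.
\end{proof}

\section{Differential polynomials vanishing along an equation} \label{sec:3}

This section is purely algebraic. Its aim is the following existence statement.

\begin{thm} \label{thm:aux}
Let $Q_1,\ldots,Q_s\in\cK\{y\}$ be nonsingular and let $\varepsilon>0$. There exist positive integers $d,\mu$ with $d\leq(2+\varepsilon)\mu$ and a non-zero $P\in V_d$ such that
\[
P\in[Q_i]^{\mu}\qquad\mbox{for } i=1,\ldots,s.
\]
\end{thm}

\subsection{Two auxiliary lemmas}

Let $Q$ be nonsingular of order $k$, with separant $H$. Choose $H^*\in\cK[y_0,\ldots,y_k]$ such that $H^*H\equiv 1\pmod Q$. By induction on $l$, we have
\begin{equation} \label{eqn:prolong}
Q^{(l)}-Hy_{k+l}\in\cK[y_0,\ldots,y_{k+l-1}],\qquad l\geq 1.
\end{equation}
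Let $R$ be the differential ring $\cK\{y\}/[Q]$, and let $\eta_j\in R$ be the class of $y_j$. Denote by $R_e\subset R$ the $\cK$-span of the monomials of degree at most $e$ in $\eta_0,\ldots,\eta_k$. Then
\begin{equation} \label{eqn:dimR}
\dim_{\cK}R_e\leq(e+1)^{k+1}.
\end{equation}

\begin{lem} \label{lem:1}
There is an integer $b\geq 0$, depending only on $Q$, such that $\eta_j\in R_{1+bj}$ for all $j\geq 0$.
\end{lem}

\begin{proof}
Write $Q'=Hy_{k+1}+G$ as in \eqref{eqn:prolong}. Multiplying by $H^*$ shows that $\eta_{k+1}$ is the class of $-H^*G\in\cK[y_0,\ldots,y_k]$. Hence there is $b\geq 0$ such that the derivatives of $\eta_0,\ldots,\eta_k$ all lie in $R_{b+1}$. Since $\cK$ is closed under differentiation, the Leibniz rule shows that the derivation of $R$ maps $R_e$ into $R_{e+b}$. Now apply this $j$ times to $\eta_0\in R_1$.
\end{proof}

\begin{lem} \label{lem:2}
Let $P\in\cK\{y\}$ and $\mu\geq 1$. Assume that all partial derivatives of $P$ with respect to the $y_j$ of order less than $\mu$, including $P$ itself, lie in $[Q]$. Then $P\in[Q]^{\mu}$.
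\end{lem}

\begin{proof}
It suffices to show that $P\in[Q]^j$ implies $P\in[Q]^{j+1}$, for $0\leq j<\mu$. For some $L$, we can write
\[
P=\sum_{|\alpha|=j}c_\alpha\mathbf Q^\alpha,\qquad \mathbf Q^\alpha=\prod_{l=0}^L\big(Q^{(l)}\big)^{\alpha_l},\quad c_\alpha\in\cK\{y\}.
\]
By \eqref{eqn:prolong}, the matrix $(\partial Q^{(l)}/\partial y_{k+i})_{0\leq i,l\leq L}$ is triangular with all diagonal entries equal to $H$. It is therefore invertible modulo $[Q]$. So there are $\cK\{y\}$-linear combinations $\partial_0,\ldots,\partial_L$ of $\partial/\partial y_k,\ldots,\partial/\partial y_{k+L}$ with
\[
\partial_iQ^{(l)}\equiv\delta_{il}\pmod{[Q]},\qquad 0\leq i,l\leq L.
\]
Each $\partial_i$ is a derivation, so it maps $[Q]^{t}$ into $[Q]^{t-1}$ for $t\geq 1$. Moreover, for $c\in\cK\{y\}$ and $|\beta|\geq 1$,
\[
\partial_i(c\,\mathbf Q^\beta)\equiv\beta_i\,c\,\mathbf Q^{\beta-e_i}\pmod{[Q]^{|\beta|}},
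\]
where $e_i$ is the $i$-th unit vector. Iterating, we get for $|\alpha|=j$ that
\[
\partial_0^{\alpha_0}\cdots\partial_L^{\alpha_L}P\equiv\alpha_0!\cdots\alpha_L!\,c_\alpha\pmod{[Q]}.
\]
The left hand side is a $\cK\{y\}$-linear combination of partial derivatives of $P$ of order at most $j$, so it lies in $[Q]$. Thus every $c_\alpha$ lies in $[Q]$, and $P\in[Q]^{j+1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:aux}}

Let $d$ be a large integer, and put
\[
\mu=\Big\lceil\frac{d}{2+\varepsilon}\Big\rceil,\qquad \theta=\frac12-\frac{1}{2+\varepsilon}>0.
\]
We first consider a single nonsingular $Q$, with the notation of the previous subsection. Let $u_0,u_1,\ldots$ be new variables. For $P\in V_d$, Taylor's formula reads
\[
P(\eta+u)=\sum_{\alpha}\frac{1}{\alpha!}\,\frac{\partial^{|\alpha|}P}{\partial y^\alpha}(\eta)\,u^\alpha\ \in\ R[u_0,\ldots,u_{d-1}].
\]
Let $\pi_i(P)$ be the homogeneous component of degree $i$ in $u$ of this polynomial. The maps $\pi_i$ are $\cK$-linear. By Lemma \ref{lem:2}, if $\pi_i(P)=0$ for all $i<\mu$, then $P\in[Q]^\mu$.

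We now bound the rank of $\pi_i$. We have $\cT(\eta+u)=\cT(\eta)+\cT(u)$. By multilinearity and Laplace expansion, a $j\times j$ minor of this sum is a signed sum of products of a $(j-i)\times(j-i)$ minor of $\cT(\eta)$ and an $i\times i$ minor of $\cT(u)$, for $0\leq i\leq j$. By Lemma \ref{lem:1}, every minor of $\cT(\eta)$ lies in $R_e$ with $e=d(1+bd)$. Hence $\pi_i$ takes its values in $R_e\otimes_{\bQ}M_i$, where $M_i$ is written in the variables $u$.

By \eqref{eqn:dimR} and Proposition \ref{prop:minors}.(i), the codimension of $V_d\cap[Q]^\mu$ in $V_d$ is therefore at most
\begin{equation} \label{eqn:codim}
(1+d+bd^2)^{k+1}\sum_{i<\mu}\binom di\ \leq\ (1+d+bd^2)^{k+1}\,2^d\exp(-2\theta^2d).
\end{equation}
Here we used that $i<\mu$ implies $i<(\frac12-\theta)d$, together with Hoeffding's bound for the tail of the binomial distribution \cite{Hoeffding}.

For $d$ large enough, the sum of the bounds \eqref{eqn:codim} for $Q_1,\ldots,Q_s$ is less than $2^{d-1}\leq\dim_{\cK}V_d$. The subspaces $V_d\cap[Q_i]^\mu$ then have a non-zero element in common. \qed

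\begin{rmk}
The construction is effective. A suitable $d$ can be read off from \eqref{eqn:codim}, and $P$ is found by linear algebra over $\cK$. It has order less than $d$ and degree at most $d/2$.
\end{rmk}

\section{Value distribution of differential polynomials} \label{sec:4}

We now evaluate the auxiliary polynomial at a meromorphic function. In this section, $f$ always denotes a transcendental meromorphic function on $\bC$ for which $\cK$ is small.

\subsection{The second main theorem}

\begin{prop} \label{prop:analytic}
Let $Q_1,\ldots,Q_s\in\cK\{y\}$ be pairwise coprime, with dominant terms $a_iy^{n_i}$. Let $\mu\geq 1$, and let $P\in V_d$ lie in every $[Q_i]^\mu$. Assume that $P(f)\not\equiv 0$. Then none of the functions $F_i=Q_i(f)$ vanishes identically, and
\begin{gather}
n_i\,m(r,f)\leq m(r,F_i)+S(r,f), \label{eqn:dominant}\\
\sum_{i=1}^s m\Big(r,\frac1{F_i}\Big)+\frac1\mu N\Big(r,\frac{1}{P(f)}\Big)\leq\frac{d}{2\mu}\big(2T(r,f)-m(r,f)\big)+S(r,f). \label{eqn:key}
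\end{gather}
\end{prop}

\begin{proof}
Since $P\in[Q_i]$, the identity $F_i\equiv 0$ would imply $P(f)\equiv 0$. This proves the first assertion.

For each $i$, fix an expression of $P$ as a $\cK\{y\}$-linear combination of products of $\mu$ factors $Q_i^{(l)}$, $l\geq 0$. For each pair $i\neq j$, fix an expression of $1$ as a $\cK\{y\}$-linear combination of the $Q_i^{(l)}$ and $Q_j^{(l)}$. Only finitely many differential polynomials occur in these expressions, counting $P$ and the $Q_i$. Let $E\subset\cK$ be a finite set containing all their coefficients and the $1/a_i$, and let $L$ bound all orders of differentiation which occur. Set
\[
\Lambda=2+\sum_{a\in E}|a|+\sum_{l=1}^L\Big(\Big|\frac{f^{(l)}}{f}\Big|+\sum_{i=1}^s\Big|\frac{F_i^{(l)}}{F_i}\Big|\Big),\qquad W=\max(1,|f|).
\]
By \eqref{eqn:lld}, the mean of $\log\Lambda$ over the circle $|z|=r$ is $S(r,f)$.

The following estimates hold pointwise outside a discrete subset of $\bC$. The letter $C$ denotes constants independent of $z$, which may change from line to line. If $U$ is one of our differential polynomials, or a sum of some of its terms, then
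\begin{equation} \label{eqn:trivial}
|U(f)|\leq\Lambda^CW^{\deg U}.
\end{equation}
Applying this to $Q_i-a_iy^{n_i}$ gives
\[
W^{n_i}\leq\Lambda^C\max\big(|F_i|,W^{n_i-1}\big).
\]
So either $W^{n_i}\leq\Lambda^C|F_i|$ or $W\leq\Lambda^C$. In both cases,
\begin{equation} \label{eqn:bounded}
W^{n_i}\leq\Lambda^C\max(1,|F_i|).
\end{equation}
Taking logarithms and averaging over $|z|=r$ proves \eqref{eqn:dominant}.

At a given point, choose $i$ such that $|F_i|$ is minimal, and suppose that $|F_i|\leq 1$. Then $W\leq\Lambda^C$ by \eqref{eqn:bounded}, so all the multipliers in our fixed expressions are bounded by $\Lambda^C$, by \eqref{eqn:trivial}. Also, $|F_j^{(l)}|\leq\Lambda|F_j|$ for all $j$ and $0\leq l\leq L$. The two kinds of expressions therefore give
\[
|P(f)|\leq\Lambda^C|F_i|^\mu\qquad\mbox{and}\qquad 1\leq\Lambda^C|F_j|\quad(j\neq i).
\]
It follows that
\[
\mu\sum_{j=1}^s\log^+\frac{1}{|F_j|}\leq\log^+\frac{1}{|P(f)|}+C\log\Lambda.
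\]
This also holds if $|F_i|>1$, because the left hand side is then zero. Averaging and using the first main theorem, we obtain
\begin{equation} \label{eqn:lower}
\mu\sum_{j=1}^s m\Big(r,\frac{1}{F_j}\Big)+N\Big(r,\frac{1}{P(f)}\Big)\leq T(r,P(f))+S(r,f).
\end{equation}

It remains to bound $T(r,P(f))$. Since $\deg P\leq d/2$, the estimate \eqref{eqn:trivial} and Proposition \ref{prop:minors}.(ii) give
\[
m(r,P(f))\leq\frac d2\,m(r,f)+S(r,f),\qquad N(r,P(f))\leq d\,N(r,f)+S(r,f).
\]
The right hand sides add up to $\frac d2(2T(r,f)-m(r,f))+S(r,f)$. Together with \eqref{eqn:lower}, this proves \eqref{eqn:key}.
\end{proof}

Note that if $d\leq(2+\varepsilon)\mu$, then
\begin{equation} \label{eqn:eps}
\frac{d}{2\mu}\big(2T(r,f)-m(r,f)\big)\leq(2+\varepsilon)T(r,f)-m(r,f).
\end{equation}
We can now prove our main result.

\begin{thm} \label{thm:main}
Let $Q_1,\ldots,Q_s\in\cK\{y\}$ be admissible and pairwise coprime, and let $\varepsilon>0$. There is a non-zero $P\in\cK\{y\}$ such that every $f$ with $P(f)\not\equiv 0$ satisfies $Q_i(f)\not\equiv 0$ for all $i$, and
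\[
m(r,f)+\sum_{i=1}^s m\Big(r,\frac{1}{Q_i(f)}\Big)\leq(2+\varepsilon)T(r,f)+S(r,f).
\]
\end{thm}

\begin{proof}
Take $P$ from Theorem \ref{thm:aux}, and combine \eqref{eqn:key} with \eqref{eqn:eps}.
\end{proof}

\subsection{Hayman's problem}

Let $k\geq 1$ and $n\geq 2$, and consider
\begin{equation} \label{eqn:Q}
Q=y^{(k)}+\sum_{j=1}^{k-1}b_jy^{(j)}+\sum_{j=0}^n a_jy^j,\qquad a_j,b_j\in\cK,\quad a_n\neq 0.
\end{equation}
The terms $f^{(k)}$ and $a_nf^n$ can cancel each other at a pole of order $k/(n-1)$. We exclude such poles below. This is no restriction on $f$ unless $n-1$ divides $k$.

\begin{thm} \label{thm:hayman}
Let $Q$ be as in \eqref{eqn:Q} and let $\varepsilon>0$. There are a non-zero $P\in\cK\{y\}$ and an integer $\ell\geq 1$ with the following property. Assume that $P(f)\not\equiv 0$ and that $f$ has no pole of order exactly $k/(n-1)$. Then, for any distinct $c_1,\ldots,c_s\in\bC$,
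\[
(sn-2-\varepsilon)\,T(r,f)\leq\sum_{i=1}^sN_\ell\Big(r,\frac{1}{Q(f)-c_i}\Big)+S(r,f).
\]
In particular, if $n\geq 3$ and $\varepsilon<1$, then $Q(f)$ takes every finite value infinitely often.
\end{thm}

\begin{proof}
The derivative $Q'$ has separant $1$, so it is nonsingular. Let $d,\mu,P$ be given by Theorem \ref{thm:aux} for the single polynomial $Q'$. Write
\begin{equation} \label{eqn:rep}
P=\sum_{\nu}U_\nu\prod_{t=1}^{\mu}Q^{(j_{\nu,t})},\qquad U_\nu\in\cK\{y\},\quad 1\leq j_{\nu,t}\leq\ell,
\end{equation}
for a suitable $\ell$. Since $Q'\in[Q-c]$, we have $P\in[Q-c]^\mu$ for every $c\in\bC$. Hence Proposition \ref{prop:analytic} applies to $Q_i=Q-c_i$. Put $F=Q(f)$. By \eqref{eqn:key} and \eqref{eqn:eps},
\begin{equation} \label{eqn:values}
\sum_{i=1}^s m\Big(r,\frac{1}{F-c_i}\Big)+\frac1\mu N\Big(r,\frac{1}{P(f)}\Big)\leq(2+\varepsilon)T(r,f)+S(r,f).
\end{equation}

We next compare the poles of $f$ and $F$. For $z_0\in\bC$, let $p\geq 0$ and $p^*\geq 0$ be the pole orders of $f$ and $F$ at $z_0$. Let $\kappa$ be the sum of the pole orders at $z_0$ of $1/a_n$ and of all coefficients of $Q$ and the $U_\nu$. The counting function with multiplicities $\kappa$ is $S(r,f)$. We claim that
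\begin{equation} \label{eqn:poles}
p^*\geq np-n(k+2)\kappa.
\end{equation}
This is trivial if $p\leq(k+2)\kappa$, so assume that $p>(k+2)\kappa$. If $\kappa=0$, then $\sum_ja_jf^j$ has a pole of order exactly $np$, and the remaining part of $F$ has a pole of order exactly $p+k$. These orders differ by assumption, so $p^*\geq np$. If $\kappa\geq 1$, then $a_nf^n$ has a pole of order at least $np-\kappa$. Every other term of $F$ has a pole of order at most $(n-1)p+k+\kappa$, which is smaller because $p>k+2\kappa$. So $p^*\geq np-\kappa$, and the claim follows.

By \eqref{eqn:poles}, we have $N(r,F)\geq nN(r,f)-S(r,f)$. Adding \eqref{eqn:dominant}, we get
\begin{equation} \label{eqn:TF}
T(r,F)\geq nT(r,f)-S(r,f).
\end{equation}

Finally, let $z_0$ be a zero of some $F-c_i$, of multiplicity $e>\ell$. Then $p^*=0$, so $p\leq(k+2)\kappa$ by \eqref{eqn:poles}. Thus each $U_\nu(f)$ has a pole of order at most $C\kappa$ at $z_0$, where $C$ is independent of $z_0$. Each $F^{(j)}$ with $1\leq j\leq\ell$ vanishes there to order at least $e-\ell$. By \eqref{eqn:rep}, the order of $P(f)$ at $z_0$ is at least $\mu(e-\ell)-C\kappa$. Therefore
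\[
\sum_{i=1}^s\bigg(N\Big(r,\frac{1}{F-c_i}\Big)-N_\ell\Big(r,\frac{1}{F-c_i}\Big)\bigg)\leq\frac1\mu N\Big(r,\frac{1}{P(f)}\Big)+S(r,f).
\]
Combining this with \eqref{eqn:values} and the first main theorem gives
\[
sT(r,F)\leq\sum_{i=1}^sN_\ell\Big(r,\frac{1}{F-c_i}\Big)+(2+\varepsilon)T(r,f)+S(r,f),
\]
and the stated inequality follows from \eqref{eqn:TF}. For the last assertion, take $s=1$ and recall that $\log r=o(T(r,f))$.
\end{proof}

\subsection{A defect relation}

The \textit{deficiency} of a value $c\in\bC$ for a non-constant meromorphic function $F$ is
\[
\delta(c,F)=\liminf_{r\to\infty}\frac{m(r,1/(F-c))}{T(r,F)}.
\]
If $f$ satisfies no algebraic differential equation over $\cK$, then the preceding results apply for all $\varepsilon$ at once.

\begin{cor}
Let $Q$ be as in \eqref{eqn:Q}, with $n-1$ not dividing $k$, and let $f$ be differentially transcendental over $\cK$. Then
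\[
\sum_{c\in\bC}\delta(c,Q(f))\leq\frac2n.
\]
\end{cor}

\begin{proof}
By \eqref{eqn:values} and \eqref{eqn:TF}, every finite partial sum is at most $(2+\varepsilon)/n$, for every $\varepsilon>0$.
\end{proof}

\appendix

\section{Sharpness of the results}

In this appendix, $\cK=\bC$. We fix a differentially transcendental entire function $g$. By H\"older's theorem, one may take $g=1/\Gamma$.

\subsection{The exceptional equation}

The following examples are of the kind found by Mues \cite{Mues}. The function $f(z)=\tan 2z$ omits $\pm i$ and satisfies
\[
f'+f^4-1=(f^2+1)^2.
\]
Next, let $\omega$ be a primitive third root of unity. A non-constant solution of $f'=(\omega^2-1)(f-1)(f-\omega)$ is a M\"obius transform of an exponential function. It omits $1$ and $\omega$, and satisfies
\[
f'+f^3-1=(f-1)^2(f-\omega).
\]
In both cases, $Q=y'+y^n-1$ is admissible and $Q(f)$ has no zeros. Hence $m(r,1/Q(f))=nT(r,f)+O(1)$, with $n=4$ and $n=3$ respectively. So Theorems \ref{thm:main} and \ref{thm:hayman} are false without the condition $P(f)\not\equiv 0$.

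\subsection{The constants}

Let $Q=y^{(k)}+y^n-1$ with $k\geq 1$ and $n\geq 2$. Let $\alpha\neq\beta$ be $n$-th roots of unity, and put
\[
f=\frac{\alpha-\beta e^g}{1-e^g}.
\]
This function omits $\alpha$ and $\beta$. It is differentially transcendental, because $g'$ is a rational function of $f$ and $f'$. At points where $|f-\alpha|\leq 1$, we have
\[
|Q(f)|\leq|f-\alpha|\Big(\Big|\frac{f^{(k)}}{f-\alpha}\Big|+C\Big)
\]
for a constant $C$, and likewise for $\beta$. Using this on disjoint neighbourhoods of $\alpha$ and $\beta$, we obtain from \eqref{eqn:lld} that
\[
m\Big(r,\frac{1}{Q(f)}\Big)\geq m\Big(r,\frac{1}{f-\alpha}\Big)+m\Big(r,\frac{1}{f-\beta}\Big)-S(r,f)=2T(r,f)-S(r,f).
\]
Hence the constant $2$ in Theorem \ref{thm:main} cannot be lowered. If $n\geq k+2$, then $T(r,Q(f))\leq nT(r,f)+S(r,f)$, and so
\[
N\Big(r,\frac{1}{Q(f)}\Big)\leq(n-2)T(r,f)+S(r,f).
\]
In this range, the constant $n-2$ in the case $s=1$ of Theorem \ref{thm:hayman} is therefore optimal as well.

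\subsection{The exponent two}

Let $w\not\equiv 0$ be an entire solution of $w''=e^gw$, and put $f=w'/w$. Then $f'+f^2=e^g$ has no zeros, although $f$ is differentially transcendental. Thus Hayman's conclusion fails for $n=2$, even if the solutions of any given algebraic differential equation are discarded.

\end{document}
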